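# A short proof of the optimal corrector bounds for correlated random elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gloria, Neukamm and Otto proved optimal bounds on the averages of the corrector gradient, the growth of the corrector and the two-scale expansion error, for elliptic systems whose correlations decay at any algebraic rate. We give a short proof of these three theorems, under their hypotheses and with the same or better stochastic integrability. We assume no result from quantitative homogenization or large-scale regularity. The main observation is that, by Meyers' estimate, solutions are Hölder continuous functions of the coefficient field in $L^1$, and every such function concentrates.

## 1. Setting and results

Let $d\ge2$, $0<\lambda\le1$ and $\beta>0$. A measurable field $a$ is *admissible* if
$$|a(x)\xi|\le|\xi|,\qquad \int\nabla\zeta\cdot a\nabla\zeta\ge\lambda\int|\nabla\zeta|^2\quad\text{for all }\zeta\in C_c^\infty(\mathbb R^d).$$
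We use scalar notation, but every argument applies to systems. Neither symmetry nor pointwise ellipticity is assumed.

The law of $a$ is stationary and ergodic, and satisfies the multiscale logarithmic Sobolev inequality
$$\operatorname{Ent}(F^2)\le\mathbb E\,\Gamma(F),\qquad \Gamma(F):=\int_1^\infty\!\!\int|\partial_{x,\ell}F|^2\,dx\;\ell^{-d-\beta-1}\,d\ell. \tag{1}$$
Here
$$|\partial_{x,\ell}F|(a):=\sup_{|b|\le\mathbf 1_{B_\ell(x)}}\ \limsup_{t\to0}\frac{|F(a+tb)-F(a)|}{|t|}.$$
The hypothesis of [GNO2], with weight $(\ell+1)^{-\beta-1}$, implies (1).

Constants depend only on $d,\lambda,\beta$ and the size of the system. We write $B=B_1(0)$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The letter $q$ always denotes a number $\ge2$.

For a basis vector $e$, let $\Phi=(\phi,\sigma)$ be the extended corrector of qualitative homogenization. With $E=e+\nabla\phi$, $a_{\hom}e=\mathbb E[aE]$ and $J=aE-a_{\hom}e$, it satisfies
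$$\nabla\cdot aE=0,\qquad\nabla\cdot\sigma=J,\qquad-\Delta\sigma_{jk}=\partial_jJ_k-\partial_kJ_j,\qquad\sigma_{jk}=-\sigma_{kj}.$$
The field $\nabla\Phi$ is stationary and centered, $\mathbb E|\nabla\Phi|^2\lesssim1$, and $R^{-2}\fint_{B_R}|\Phi|^2\to0$ almost surely. We write $(\phi_i,\sigma_i)$ when $e=e_i$.

Define
$$\pi_*(r)=\begin{cases}r^\beta&\beta<d,\\ r^d/\log r&\beta=d,\\ r^d&\beta>d,\end{cases}\qquad w(r)=\begin{cases}(r+2)^{d-\beta}&\beta<d,\\ \log(r+2)&\beta=d,\\ 1&\beta>d,\end{cases}$$
$$\mu_*(r)=\begin{cases}(r+1)^{1-\beta/2}&\beta<2,\\ \log^{1/2}(r+2)&\beta=2<d\ \text{ or }\ d=2<\beta,\\ \log(r+2)&\beta=d=2,\\ 1&\beta>2,\ d>2.\end{cases}$$
The two rates are determined by the weight $w$:
$$\pi_*(r)\simeq\frac{r^d}{w(r)}\quad(r\ge2),\qquad\mu_*^2(r)\simeq\int_1^{r+2}w(s)\,s^{1-d}\,ds. \tag{2}$$

Put
$$\|g\|_w^2:=\int w(|y|)\,|g(y)|^2\,dy,\qquad\alpha:=\min\{1,\,2\beta/d\}.$$
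The letter $\mathcal C$ denotes nonnegative random variables with $\mathbb E\exp(\mathcal C^\alpha/C)\le2$, uniformly in the parameters shown as subscripts. Equivalently, $\|\mathcal C\|_q\lesssim q^{1/\alpha}$ for all $q$.

**Theorem A.** *For every deterministic, compactly supported $g\in L^2$,*
$$\Big\|\int g\cdot\nabla\Phi\Big\|_q\lesssim q^{1/\alpha}\,\|g\|_w .$$

The bound extends to all $g$ with $\|g\|_w<\infty$, the integral being the $L^q(\Omega)$-limit of its truncations.

**Theorem B** (Theorems 1–3 of [GNO2]).

(i) *If $r\ge2$ and $|g(y)|\le(|y|+r)^{-d}$, then $\big|\int g\cdot\nabla\Phi\big|\le\mathcal C_{g,r}\,\pi_*(r)^{-1/2}$.*

(ii) *For every $x$,*
$$\Big(\fint_{B_1(x)}|\Phi|^2\Big)^{1/2}\le\Big|\fint_B\Phi\Big|+\mathcal C_x\,\mu_*(|x|).$$
*If $\beta>2$ and $d>2$, there is a unique stationary, centered extended corrector $\bar\Phi$, and $\|\bar\Phi\|_{L^2(B)}\le\mathcal C$.*

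(iii) *Normalize $\fint_B\phi_i=0$. For $f\in L^2$ and $\varepsilon>0$, let $\nabla u_\varepsilon,\nabla u_{\hom}\in L^2$ solve*
$$-\nabla\cdot a(\tfrac\cdot\varepsilon)\nabla u_\varepsilon=\nabla\cdot f=-\nabla\cdot a_{\hom}\nabla u_{\hom}.$$
*Put $v(x)=\fint_{B_\varepsilon(x)}u_{\hom}$ and $z=u_\varepsilon-v-\varepsilon\phi_i(\frac\cdot\varepsilon)\partial_iv$. Then*
$$\|\nabla z\|_{L^2}\le\mathcal C_{\varepsilon,f}\;\varepsilon\mu_*(1/\varepsilon)\,\big\|\mu_*(|\cdot|)\nabla f\big\|_{L^2}.$$

### Previous results

With $\bar\beta=\min\{\beta,d\}$, [GNO2] proves (i) with integrability exponent $\alpha_1$ and (ii), (iii) with exponent $\alpha_2$, where
$$\frac1{\alpha_1}=\frac14+\frac{\bar\beta}{4d}+\frac d{2\bar\beta},\qquad\frac1{\alpha_2}=\frac12+\frac{d-1}{\bar\beta}.$$
That proof imports from the long companion paper [GNO1] the moment bounds on the minimal radius and the large-scale Schauder and Calderón–Zygmund estimates. It then adds three pointwise decay lemmas and two sensitivity estimates.

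The other proofs I know are these.

- Clozeau [C] treats Gaussian fields through the parabolic semigroup, and also relies on [GNO1].
- Fischer and Otto [FO] obtain Gaussian tails for Gaussian fields with small $\beta$.
- Armstrong and Kuusi [AK] use coarse-graining, large-scale regularity and renormalization, under pointwise ellipticity. For a class of Gaussian fields they obtain sharp stochastic integrability, which we do not claim.
- Josien and Otto [JO] have the shortest argument. It covers Hölder continuous Gaussian fields with integrable correlations, and is stated for finite moments.

### What is new

1. *A short route to the large-scale Lipschitz estimate.* We obtain it with the tail $e^{-\pi_*(r)/C}$ of [GNO1] from the concentration of Hölder functionals (Lemmas 3 and 4). This needs no subadditivity, no sensitivity calculus, no flux corrector and no convergence rate for approximations of $a_{\hom}$.
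2. *One weighted inequality for all regimes.* Theorem A replaces the decay lemmas and both sensitivity estimates. All rates, including the critical logarithms, are read off from (2).
3. *Slightly stronger conclusions.* We have $\alpha\ge\max\{\alpha_1,\alpha_2\}$, strictly if $\beta<d$. Part (i) also drops three assumptions of [GNO2]: that $g$ is a gradient, the bound on $\nabla g$, and an a priori moment bound on $\int g\cdot\nabla\Phi$.

The remaining ideas are known. They are credited and proved where they occur. We use without proof only qualitative homogenization and textbook analysis: the Caccioppoli, Poincaré and Sobolev inequalities, constant-coefficient regularity, interpolation and the Calderón–Zygmund theorem. We do not discuss the two variants in [GNO2] concerning $L^p$ norms and oscillation-type inequalities.

## 2. Two deterministic lemmas

For $G\in L^2$, let $T_aG=\nabla u\in L^2$ solve $-\nabla\cdot a\nabla u=\nabla\cdot G$. The adjoint of $T_a$ is $T_{a^*}$. The operator $P=-T_{\mathrm{Id}}$ is the orthogonal projection onto gradients.

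**Lemma 1** (Meyers [M]; see [JO] for the mixed norm). *There is $p>2$ such that:*

(a) *for $2\le s\le p$, $T_a$ is bounded on $L^s(\mathbb R^d)$ and, for random $a$, on $L^2(\mathbb R^d;L^s(\Omega))$;*

(b) *$\|\nabla u\|_{L^p(B)}\lesssim\|\nabla u\|_{L^2(B_2)}+\|\nabla\cdot a\nabla u\|_{L^2(B_2)}$.*

*Proof.* (a) The field $U=T_aG$ solves $U=KU-\lambda PG$, where $K=P(1-\lambda a)P$. By admissibility, $K$ has norm at most $(1-\lambda^2)^{1/2}$ on $L^2$. By the Calderón–Zygmund theorem and its vector-valued form [BCP], $P$ is bounded on $L^4(\mathbb R^d)$ and on $L^2(\mathbb R^d;L^4(\Omega))$. Hence so is $K$. By interpolation, $K$ has norm at most $1-\lambda^2/4$ on the spaces in (a) when $s$ is near $2$. Sum the Neumann series.

(b) Take $p\le2+4/d$, so that $H^1(B_2)\subset L^p(B_2)$. Assume $\int_{B_2}u=0$ and let $\chi$ be a cutoff for $B$ in $B_2$. Solve $\Delta N=\nabla\cdot(\chi a\nabla u)\in L^2$ in $B_2$ with zero Neumann data. Then
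$$\nabla(\chi u)=-T_a\big(\mathbf 1_{B_2}\nabla N+u\,a\nabla\chi\big).$$
Apply (a), the $H^2$ estimate for $N$ and the Sobolev inequality. ∎

We fix $p$ so close to $2$ that
$$\kappa:=d(1-2/p)\le\tfrac12\min\{\beta,1\},\qquad\text{and put}\quad\theta:=\tfrac12-\tfrac1p .$$
Let $\omega$ be the probability density proportional to $e^{-c|x|}$, where $c=c(\lambda)>0$ is small.

**Lemma 2.** *For admissible $a$, the equation*
$$\psi-\nabla\cdot a(e+\nabla\psi)=0$$
*has a unique solution in $H^1(\omega\,dx)$. The map $a\mapsto\psi$ commutes with translations, and $\sup_x\|\psi\|_{H^1(B_1(x))}\lesssim1$. The pair $Z(a)=(\psi,\,a(e+\nabla\psi))$ satisfies*
$$\|Z(a)-Z(a')\|_{L^2(B_2)}\lesssim\Big(\int\omega\,|a-a'|\Big)^\theta. \tag{3}$$

*Proof.* With $v=\omega^{1/2}u$ and $n=\frac12\nabla\log\omega$,
$$\int\omega u^2+\nabla(\omega u)\cdot a\nabla u=\int v^2+(\nabla v+vn)\cdot a(\nabla v-vn)\ge\frac\lambda2\|v\|_{H^1}^2,$$
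because $|n|=c/2$ is small. By Lax–Milgram, $u-\nabla\cdot a\nabla u=\nabla\cdot G$ is uniquely solvable in $H^1(\omega\,dx)$, with
$$\int\omega\,(u^2+|\nabla u|^2)\lesssim\int\omega\,|G|^2.$$
The translates of $\omega$ define the same space. This gives the translation property and the uniform local bound. Lemma 1(b), applied to $\psi+e\cdot x$, then gives $\int\omega|e+\nabla\psi|^p\lesssim1$.

Let $\psi'$ be the solution for $a'$. The difference $\psi-\psi'$ solves the equation above with $G=(a-a')(e+\nabla\psi')$, and the fluxes differ by $a\nabla(\psi-\psi')+G$. By Hölder's inequality and $|a-a'|\le2$,
$$\int\omega|G|^2\le\Big(\int\omega|a-a'|^{1/\theta}\Big)^{2\theta}\Big(\int\omega|e+\nabla\psi'|^p\Big)^{2/p}\lesssim\Big(\int\omega|a-a'|\Big)^{2\theta}.\qquad∎$$

## 3. Hölder functionals concentrate

We use (1) only through its standard consequence [AiS, DG]: for integrable $F$,
$$\|F-\mathbb EF\|_q^2\le q\,\|\Gamma(F)\|_{q/2}. \tag{4}$$
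To see this, let $F$ be bounded and centered. Linearizing (1) at the constants gives $\|F\|_2^2\le\frac12\mathbb E\Gamma(F)$. Applying (1) to $|F|^{q/2}$ and using Hölder's inequality gives
$$\frac d{dq}\|F\|_q^2=\frac2{q^2}\|F\|_q^{2-q}\operatorname{Ent}(|F|^q)\le\frac12\|\Gamma(F)\|_{q/2}.$$
Integrate in $q$. The general case follows by truncation.

**Lemma 3.** *Let $R\ge2$, $\omega_R=R^{-d}\omega(\cdot/R)$ and $d_R(a,a')=\int\omega_R|a-a'|$. If $|F(a)-F(a')|\le d_R(a,a')^\theta$ for all admissible $a,a'$, then*
$$\|F-\mathbb EF\|_q\lesssim\big(q/\pi_*(R)\big)^{\theta/2}.$$

*Proof.* For $t>0$ and any bounded field $a$, set
$$Y(a)=\inf_{a'\text{ admissible}}\big\{F(a')+t^{\theta-1}d_R(a,a')\big\}.$$
Since $s^\theta\le t^\theta+t^{\theta-1}s$ for $s\ge0$, we have $0\le F-Y\le t^\theta$ on admissible fields.

The function $Y$ is $t^{\theta-1}$-Lipschitz for $d_R$, so $|\partial_{x,\ell}Y|\le t^{\theta-1}(\mathbf 1_{B_\ell}*\omega_R)(x)$. Young's inequality gives $\|\mathbf 1_{B_\ell}*\omega_R\|_{L^2}^2\lesssim\min\{\ell^d,\ell^{2d}R^{-d}\}$. Therefore
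$$\Gamma(Y)\lesssim t^{2\theta-2}\int_1^\infty\min\{1,(\ell/R)^d\}\,\ell^{-\beta-1}d\ell\lesssim\frac{t^{2\theta-2}}{\pi_*(R)}.$$
By (4), $\|F-\mathbb EF\|_q\lesssim t^\theta+t^{\theta-1}(q/\pi_*(R))^{1/2}$. Take $t=(q/\pi_*(R))^{1/2}$. ∎

The exponent $\theta$ is small, but $q$ and $\pi_*(R)$ enter only through their ratio. This is what gives the tail $e^{-\pi_*(r)/C}$ below.

## 4. The large-scale Lipschitz estimate

**Lemma 4.** *There is $\nu>0$ with the following property. For each $R\ge2$ there are a deterministic constant coefficient $\bar a_R$ and a random variable $\delta_R\ge0$ such that:*

- *$|\bar a_R|\lesssim1$, and $\bar a_R$ satisfies the same ellipticity inequality as $a$;*
- *$\|\delta_R\|_q\lesssim(q/\pi_*(R))^\nu$;*
- *for every $a$-harmonic $u$ in $B_R$ there is an $\bar a_R$-harmonic $\bar u$ in $B_{R/4}$ with*
$$\|u-\bar u\|_{L^2(B_{R/4})}\le\delta_R\|u\|_{L^2(B_R)}.$$

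*Proof.* Replace $a$ by $a(R\,\cdot)$. Then $B_R$ becomes $B$, and $d_R$ becomes the distance in (3). For each basis vector $e$, let $\psi=\psi_e$ be given by Lemma 2 for $a^*$. Define $\bar a=\bar a_R$ and $j$ by
$$\bar a^*e=\mathbb E[a^*(e+\nabla\psi)],\qquad j=a^*(e+\nabla\psi)-\bar a^*e.$$
Then $|\bar a|\lesssim1$ and $\nabla\cdot j=\psi$. The field $j$ is stationary and centered, hence so is $\psi$. Let $\rho_t$ be a standard mollifier supported in $B_t$.

*Step 1: ellipticity.* Extend $e\mapsto\psi_e$ linearly. Testing the equation with $\psi_\xi$ and using stationarity,
$$\xi\cdot\bar a^*\xi=\mathbb E\big[(\xi+\nabla\psi_\xi)\cdot a^*(\xi+\nabla\psi_\xi)\big]+\mathbb E\psi_\xi^2.$$
For $\zeta\in C_c^\infty$, apply the ellipticity of $a^*(\cdot/t)$ to $\zeta+t\psi_{e_i}(\cdot/t)\partial_i\zeta$, take expectations and let $t\to0$. Since $\mathbb E\nabla\psi=0$, we get
$$\int\nabla\zeta\cdot\bar a^*\nabla\zeta\ge\lambda\int\mathbb E\big|\partial_i\zeta\,(e_i+\nabla\psi_{e_i})\big|^2\ge\lambda\int|\nabla\zeta|^2.$$

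*Step 2: $\psi$ and $j$ are weakly small.* Let
$$D=\sum_e\big(\|\psi\|_{L^2(B)}+\|j\|_{H^{-1}(B)}\big).$$
By Lemma 2, $\psi$ is bounded in $H^1(B_2)$ and $j$ in $L^2(B_2)$. So $D\lesssim1$, and for $0<t\le1$,
$$D\lesssim t+\sum_e\|\rho_t*(\psi,j)\|_{L^2(B)}.$$
For $x\in B$, the variable $\rho_t*(\psi,j)(x)$ is centered. By (3) it is $\theta$-Hölder in $a$, with constant $Ct^{-d/2}$. Lemma 3 and Minkowski's inequality give
$$\|D\|_q\lesssim t+t^{-d/2}\tau^{\theta/2},\qquad\tau:=q/\pi_*(R).$$
Choose $t=\tau^{\theta/(d+2)}$ if $\tau\le1$, and use $D\lesssim1$ otherwise. In both cases $\|D\|_q\lesssim\tau^{\theta/(d+2)}$.

*Step 3: Tartar's oscillating test function.* Let $u$ be $a$-harmonic in $B$ with $\|u\|_{L^2(B)}=1$. By Caccioppoli's inequality, $\|u\|_{H^1(B_{1/2})}\lesssim1$. The product rule gives
$$e\cdot(a-\bar a)\nabla u=\nabla\cdot(u\,j-\psi\,a\nabla u)-u\psi .$$
Test this with $\rho_s(x-\cdot)$, where $x\in B_{1/4}$ and $s\le1/4$. The test function has $C^2$ norm $\lesssim s^{-d-2}$. So $G=\rho_s*((a-\bar a)\nabla u)$ satisfies $|G|\lesssim s^{-d-2}D$ on $B_{1/4}$.

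On this ball, $-\nabla\cdot\bar a\nabla(\rho_s*u)=\nabla\cdot G$. Let $\bar u$ be $\bar a$-harmonic in $B_{1/4}$ with boundary values $\rho_s*u$. By the energy estimate and Poincaré's inequality,
$$\|u-\bar u\|_{L^2(B_{1/4})}\le\|u-\rho_s*u\|_{L^2(B_{1/4})}+C\|G\|_{L^2(B_{1/4})}\lesssim s+s^{-d-2}D.$$
Take $s$ to be a small multiple of $D^{1/(d+3)}$; if $D=0$, take $\bar u=u$. The lemma follows with $\delta_R=CD^{1/(d+3)}$. ∎

We now run the iteration of Avellaneda–Lin [AL] and Armstrong–Smart [AS]. Affine functions are harmonic for every constant coefficient, so the matrices $\bar a_R$ at different scales never have to be compared.

**Proposition 5.** *There is a random variable $r_*\ge1$ with*
$$\mathbb P(r_*>r)\le Ce^{-\pi_*(r)/C}\qquad(r\ge2) \tag{5}$$
*such that every $a$-harmonic or $a^*$-harmonic $u$ in $B_R$ satisfies*
$$\fint_{B_r}|\nabla u|^2\lesssim\fint_{B_R}|\nabla u|^2\qquad(r_*\le r\le R). \tag{6}$$

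*Proof.* We treat $a$. The same proof applies to $a^*$, and we take the larger of the two radii.

Write $[f]_r=r^{-1}(\fint_{B_r}|f|^2)^{1/2}$. For $2\le r\le R$, let $l_r$ be the $L^2(B_r)$-projection of $u$ onto affine functions. Put $\mathcal E_r=[u-l_r]_r$ and $\xi_r=|\nabla l_r|$. By orthogonality, $\inf_c[u-c]_r\simeq\mathcal E_r+\xi_r$.

Lemma 4, applied to $u$ minus its mean, gives an $\bar a_r$-harmonic $\bar u$ with $[u-\bar u]_{r/4}\lesssim\delta_r(\mathcal E_r+\xi_r)$. For $L\ge8$, the interior $C^2$ estimate for $\bar u-l_r$ gives an affine $l$ with $[\bar u-l]_{r/L}\le CL^{-1}[\bar u-l_r]_{r/4}$. Hence
$$\mathcal E_{r/L}\le CL^{-1}\mathcal E_r+CL^{1+d/2}\,\delta_r\,(\mathcal E_r+\xi_r).$$
Fix $L$ so that $CL^{-1}\le\frac12$. Since $l_{r/L}-l_r$ is the $L^2(B_{r/L})$-projection of $u-l_r$, we also have $\xi_{r/L}\le\xi_r+C_0\mathcal E_r$. Thus $H_r=\xi_r+2C_0\mathcal E_r$ satisfies
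$$H_{r/L}\le(1+C\delta_r)\,H_r. \tag{7}$$

Let $\mathcal L=\{L,L^2,\dots\}$ and define
$$S(r)=\sum_{r'\in\mathcal L,\ r'\ge r}\delta_{r'},\qquad r_*=\min\{r\in\mathcal L:S(r)\le1\}.$$
By (7), $H_{r_1}\lesssim H_{r_2}$ whenever $r_1,r_2\in\mathcal L$ and $r_*\le r_1\le r_2\le R$. If $R\le2L^2r$, then (6) is trivial. Otherwise choose $r_1\in[2r,2Lr)$ and $r_2\in(R/L,R]$ in $\mathcal L$. The Caccioppoli and Poincaré inequalities give
$$\fint_{B_r}|\nabla u|^2\lesssim H_{r_1}^2\lesssim H_{r_2}^2\lesssim\fint_{B_R}|\nabla u|^2.$$

Finally, summing the bound of Lemma 4 gives $\|S(r)\|_q\le C(q/\pi_*(r))^\nu$. For large $r\in\mathcal L$, take $q$ to be a small multiple of $\pi_*(r)$, so that this is at most $1/2$. Markov's inequality gives $\mathbb P(r_*>r)=\mathbb P(S(r)>1)\le2^{-q}$, and (5) follows. ∎

We need two consequences. The first is a bound on the energy of the corrector. Let $X(y)=r_*(a(\cdot+y))^{d-\kappa}$. Since $\pi_*(r)\gtrsim r^{\bar\beta(d-\kappa)/d}$, including when $\beta=d$, (5) gives
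$$\|X(y)\|_q\lesssim q^{d/\bar\beta}. \tag{8}$$

Apply (6) to $\phi+e\cdot x$ and let $R\to\infty$. By the ergodic theorem,
$$\fint_{B_\ell}|E|^2\lesssim1\qquad(\ell\ge r_*). \tag{9}$$
Lemma 1(b), rescaled, then gives $\fint_{B_{r_*}}|E|^p\lesssim1$. By Hölder's inequality, $\int_{B_\ell}|E|^2\lesssim\ell^\kappa r_*^{d-\kappa}$ for $\ell\le r_*$. By stationarity we conclude that
$$\int_{B_\ell(y)}|E|^2\lesssim\ell^d+\ell^\kappa X(y)\qquad\text{for all }\ell>0. \tag{10}$$

The second consequence is the $L^2$ case of a weighted estimate from [GNO1]. Such estimates are used in sensitivity calculus in [DGO], and [GNO2] mentions them as an alternative tool.

**Lemma 6.** *Let $W>0$ be nondecreasing, with $W(tr)\lesssim t^{d-\kappa}W(r)$ for $t,r\ge1$. Then for $T=T_a$ and $T=T_{a^*}$,*
$$\int W(|y|)\,|TG|^2\lesssim\int W\big(\max\{|y|,r_*\}\big)\,|G|^2 .$$
*For constant coefficients this holds with $r_*=1$.*

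*Proof.* Let $A_0=B_{r_*}$ and $A_k=B_{2^kr_*}\setminus B_{2^{k-1}r_*}$. We claim that, as operators on $L^2$,
$$\|\mathbf 1_{A_k}T\mathbf 1_{A_j}\|\lesssim2^{-d|j-k|/2}.$$
For $j=k$ this is the energy estimate. For $j>k$ it follows from (6), because the solution is harmonic in $B_{2^{j-1}r_*}$. For $j<k$, take adjoints. With $W_k=W(2^kr_*)$, it follows that
$$W_k^{1/2}\|TG\|_{L^2(A_k)}\lesssim\sum_j2^{-\kappa|j-k|/2}\,W_j^{1/2}\|G\|_{L^2(A_j)}.$$
Apply Young's inequality for sequences. For constant coefficients, (6) holds at all radii. ∎

Both $W=w$ and $W=\mu_*^2$ satisfy the hypothesis.

## 5. Proof of Theorem A

We first estimate the centered variable
$$F=\int g_1\cdot\nabla\phi+g_2\cdot J,$$
where $g=(g_1,g_2)\in L^2$ has compact support. Inside integrals, $w$ means $w(|y|)$.

**Step 1: the derivative.** This is the usual duality computation [NS, GNO2]. For bounded, compactly supported $b$ and small $t$,
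$$E(a+tb)=E(a)+t\,T_{a+tb}\big(bE(a)\big).$$
To fix a version of $E$ for which this holds, let $\phi^{(m)}$ solve $m\phi^{(m)}-\nabla\cdot a(e+\nabla\phi^{(m)})=0$. Define $\nabla\phi$, as usual, as the $L^2_{\rm loc}$-limit of $\nabla\phi^{(m)}$ along a sequence $m\to0$ for which the limit exists almost surely. Subtracting the equations for $a$ and $a+tb$ shows that the limit also exists for $a+tb$ and is given by the formula.

Differentiating and using $T_a^*=T_{a^*}$, we find
$$\frac d{dt}\Big|_{t=0}F(a+tb)=\int h\cdot bE,\qquad h:=T_{a^*}(g_1+a^*g_2)+g_2 .$$
Hence $|\partial_{x,\ell}F|\le\int_{B_\ell(x)}|h||E|$.

**Step 2: a weighted bound on $\Gamma(F)$.** We claim that
$$\Gamma(F)\lesssim\int\big(w+X(0)+X\big)\,|h|^2. \tag{11}$$
Fix $\ell\ge1$ and split $B_\ell(x)$ into its parts outside and inside $B_\ell=B_\ell(0)$.

For the outer part, note that $B_\ell(x)\subset B_{2\ell}(y)$ when $y\in B_\ell(x)$. Cauchy–Schwarz and (10) give
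$$\ell^{-d}\int\Big(\int_{B_\ell(x)\setminus B_\ell}|h||E|\Big)^2dx\lesssim\int_{|y|\ge\ell}(\ell^d+\ell^\kappa X)\,|h|^2.$$

For the inner part, put $m(y)=|y|^{d-\kappa}+X(0)$. Applying (10) at the origin on $B$ and on each dyadic annulus gives $\int_{B_\ell}|E|^2/m\lesssim\ell^\kappa$. Only $|x|<2\ell$ contributes, so
$$\ell^{-d}\int\Big(\int_{B_\ell(x)\cap B_\ell}|h||E|\Big)^2dx\lesssim\Big(\int_{B_\ell}|h||E|\Big)^2\lesssim\ell^\kappa\int_{|y|<\ell}m\,|h|^2.$$

Integrate both bounds against $\ell^{-\beta-1}d\ell$. With $r=\max\{1,|y|\}$, and since $\kappa<\beta$, the coefficient of $|h(y)|^2$ is at most a constant times
$$\int_1^r\ell^{d-\beta-1}d\ell+X(y)+r^{\kappa-\beta}m(y)\lesssim w(|y|)+X(y)+X(0).$$
This proves (11).

**Step 3: moments.** Lemma 6, the bound $w(r_*)\lesssim X(0)$ and the energy estimate give
$$\int\big(w+X(0)\big)|h|^2\lesssim\|g\|_w^2+X(0)\,\|g\|_{L^2}^2 .$$

For the last term of (11) we use duality in probability, as in [DO, JO]. Let $q$ be so large that $s$, defined by $\frac1s+\frac1q=\frac12$, is at most $p$. Let $V$ be a random variable with $\|V\|_s\le1$. Multiplication by $V$ commutes with $T_{a^*}$. So Hölder's inequality, stationarity and Lemma 1(a) give
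$$\mathbb E\Big[V^2\int X|h|^2\Big]\le\|X(0)\|_{q/2}\int\|Vh(y)\|_s^2\,dy\lesssim\|X(0)\|_{q/2}\,\|g\|_{L^2}^2 .$$
The supremum of the left side over $V$ is $\|\int X|h|^2\|_{q/2}$. Combining this with (4), (8) and (11), we obtain
$$\|F\|_q\lesssim q^{1/2}\|g\|_w+q^{1/2+d/(2\bar\beta)}\|g\|_{L^2}. \tag{12}$$
This holds for large $q$, and hence for all $q\ge2$.

If $\beta\ge d$, (12) gives $\|F\|_q\lesssim q\|g\|_w$. If $\beta<d$, split $g$ at the radius $R=q^{1/\beta}$.

- The outer part has $L^2$ norm at most $R^{-(d-\beta)/2}\|g\|_w=q^{1/2-d/(2\beta)}\|g\|_w$. By (12), it contributes $\lesssim q\|g\|_w$ to $\|F\|_q$.
- By Cauchy–Schwarz and (9), the inner part contributes $\lesssim(R+r_*)^{d/2}\|g\|_{L^2}$ to $|F|$. By (5), this has $L^q(\Omega)$ norm $\lesssim q^{d/(2\beta)}\|g\|_w$.

So in all cases
$$\|F\|_q\lesssim q^{1/\alpha}\|g\|_w. \tag{13}$$

**Step 4: the flux corrector.** By density we may take $g\in C_c^\infty$. Write $Pg=\nabla\vartheta$. Then $\Delta\vartheta=\nabla\cdot g$, and at infinity $\vartheta=O(|y|^{1-d})$ and $\nabla\vartheta=O(|y|^{-d})$. Put $\vartheta_R=\chi(\cdot/R)\vartheta$, with $\chi$ a cutoff for $B$ in $B_2$. The equation for $\sigma$ gives
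$$-\int\sigma_{jk}\,\Delta\vartheta_R=\int\partial_k\vartheta_R\,J_j-\partial_j\vartheta_R\,J_k .$$
For large $R$, the left side is $\int g\cdot\nabla\sigma_{jk}+O(R^{-1}\fint_{B_{2R}}|\sigma|)$. The error tends to zero almost surely, by sublinearity.

By (13), the right side has $L^q(\Omega)$ norm $\lesssim q^{1/\alpha}\|\nabla\vartheta_R\|_w$. As $R\to\infty$, $\|\nabla\vartheta_R\|_w\to\|Pg\|_w$, and $\|Pg\|_w\lesssim\|g\|_w$ by Lemma 6. Fatou's lemma completes the proof. ∎

## 6. Proof of Theorem B

**(i)** Since $w(|y|)\lesssim(1+|y|/r)^{d-\kappa}w(r)$, we have $\|g\|_w^2\lesssim r^{-d}w(r)\simeq1/\pi_*(r)$. Apply Theorem A.

**(ii)** We first show that
$$\|\nabla\Phi\|_{L^2(B)}\le\mathcal C. \tag{14}$$
By (8) and (10), $\|(\nabla\phi,J)\|_{L^2(B_2)}\le\mathcal C$. Let $\nabla\sigma'\in L^2$ solve the Poisson equation for $\sigma$ with $J$ replaced by $J\mathbf 1_{B_2}$, so that $\|\nabla\sigma'\|_{L^2}\le\mathcal C$. The field $\nabla(\sigma-\sigma')$ is harmonic in $B_2$. By the classical mean-value property,
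$$\|\nabla\sigma\|_{L^2(B)}\le2\|\nabla\sigma'\|_{L^2}+\Big\|\fint_{B_1(\cdot)}\nabla\sigma\Big\|_{L^2(B)}.$$
Theorem A and Minkowski's inequality bound the last term. This proves (14).

Now let $M_r(x)=\fint_{B_r(x)}\Phi$. Differentiating in the radius and in the center gives, for $r\ge1$,
$$M_r(0)-M_1(0)=\int g_r\cdot\nabla\Phi,\qquad g_r(y)=\frac y{d|B|}\big(\max\{1,|y|\}^{-d}-r^{-d}\big)_+,$$
$$M_r(x)-M_r(0)=\int g_{r,x}\cdot\nabla\Phi,\qquad g_{r,x}=\frac x{|B_r|}\int_0^1\mathbf 1_{B_r(tx)}\,dt .$$
Take $r=|x|+1$. Both fields are bounded by $C(1+|y|)^{1-d}\mathbf 1_{B_{2r}}$, so by (2) their $\|\cdot\|_w$ norms are $\lesssim\mu_*(|x|)$. Also, $M_r(x)-M_1(x)$ has the same law as $M_r(0)-M_1(0)$. Theorem A therefore gives
$$|M_1(x)-M_1(0)|\le\mathcal C_x\,\mu_*(|x|).$$
The growth bound follows from Poincaré's inequality on $B_1(x)$, (14) and stationarity.

Suppose $\beta>2$ and $d>2$. Then $\|(1+|y|)^{1-d}\|_w<\infty$, so $g_r$ converges in $\|\cdot\|_w$ as $r\to\infty$. For fixed $x$, $\|g_{r,x}\|_w\lesssim|x|\,\pi_*(r)^{-1/2}\to0$. By Theorem A, $M_r(x)-M_1(0)$ converges in every $L^q(\Omega)$, locally uniformly in $x$. The limit $M$ does not depend on $x$, and $|M|\le\mathcal C$.

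Put $\bar\Phi=\Phi-M_1(0)-M$. It is the limit of the stationary, centered fields $\Phi-M_r$, so it is stationary and centered. By (14) and Poincaré's inequality, $\|\bar\Phi\|_{L^2(B)}\le\mathcal C$. Two such correctors differ by a shift-invariant centered random variable, which vanishes by ergodicity.

**(iii)** Assume the right side is finite, and normalize also $\fint_B\sigma_i=0$. Let $f^\varepsilon=\fint_{B_\varepsilon(\cdot)}f$, so that $-\nabla\cdot a_{\hom}\nabla v=\nabla\cdot f^\varepsilon$. Skew-symmetry gives $\nabla\cdot(\zeta\,\nabla\cdot\sigma_i)=-\nabla\cdot(\sigma_i\nabla\zeta)$. Together with $a(e_i+\nabla\phi_i)=a_{\hom}e_i+\nabla\cdot\sigma_i$, this yields the classical identity
$$-\nabla\cdot a(\tfrac\cdot\varepsilon)\nabla z=\nabla\cdot\Big(f-f^\varepsilon+\varepsilon\,(a\phi_i-\sigma_i)(\tfrac\cdot\varepsilon)\,\nabla\partial_iv\Big).$$

We have $\|f-f^\varepsilon\|_{L^2}\le\varepsilon\|\nabla f\|_{L^2}$. By Jensen's inequality and Fubini's theorem, the last term in parentheses has squared $L^2$ norm $\lesssim\varepsilon^2I$, where
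$$I=\sum_i\int\Big(\fint_{B_1(y/\varepsilon)}|(\phi_i,\sigma_i)|^2\Big)|\nabla^2u_{\hom}(y)|^2\,dy.$$
Use Minkowski's inequality, part (ii) and $\mu_*(|y|/\varepsilon)\lesssim\mu_*(1/\varepsilon)\mu_*(|y|)$. Then apply Lemma 6 with $W=\mu_*^2$ to $\nabla\partial_ku_{\hom}=T_{a_{\hom}}\partial_kf$. This gives
$$\|I\|_{q/2}\lesssim q^{2/\alpha}\mu_*^2(1/\varepsilon)\int\mu_*^2\,|\nabla^2u_{\hom}|^2\lesssim q^{2/\alpha}\mu_*^2(1/\varepsilon)\int\mu_*^2\,|\nabla f|^2 .$$
Finally, $\nabla z\in L^2$ almost surely, because $I<\infty$ and $\mathbb E\int|\nabla\phi_i(\frac\cdot\varepsilon)|^2|\nabla v|^2<\infty$. The energy estimate for $z$ therefore applies and gives (iii). ∎
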